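# A short proof of the stability of strong rarefaction waves in a chemotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Li recently proved that single and composite rarefaction waves of arbitrary strength are asymptotically stable for the system $n_t-(nq)_x=n_{xx}$, $q_t=n_x$. We give a short, self-contained proof of both theorems. We weight the relative entropy by the background density, and the cubic term that is the main difficulty of their proof then cancels identically. The interaction of the two waves is bounded by one application of Chebyshev's inequality. The perturbation need only be small in $L^2$, relative to an arbitrary $H^1$ bound.

## 1. Introduction

We study the Cauchy problem
$$
n_t-(nq)_x=n_{xx},\qquad q_t-n_x=0,\qquad (n,q)|_{t=0}=(n_0,q_0),\qquad x\in\mathbb R. \tag{1}
$$
It arises from a chemotaxis model with logarithmic sensitivity through the Hopf–Cole transformation. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$ and set $\|\cdot\|=\|\cdot\|_2$. Recall that $\|v\|_\infty^2\le\|v\|\,\|v_x\|$ for $v\in H^1$.

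### The waves

For $n>0$, the characteristic speeds $\lambda_1<0<\lambda_2$ of the inviscid system are the roots of $\lambda^2+q\lambda=n$. The eigenvectors are $(\lambda_k,-1)$. Along an integral curve of either field we have $dn=-\lambda\,dq$, and hence $(\lambda^2+n)\,d\lambda=-2\lambda^2\,dq$. The curve can therefore be parametrized smoothly by its speed, as $(n,q)=\Gamma_k(\lambda)$, with
$$
\Gamma_k'(\lambda)=b_k(\lambda)\,(\lambda,-1),\qquad b_k=\frac{\lambda^2+n}{2\lambda^2}>0. \tag{2}
$$

Fix states $U_-$, $\bar U=(\bar n,\bar q)$ and $U_+$ joined by two such arcs $\Gamma_k:[\lambda_k^-,\lambda_k^+]\to\{n>0\}$:
$$
\Gamma_1(\lambda_1^-)=U_-,\qquad \Gamma_1(\lambda_1^+)=\bar U=\Gamma_2(\lambda_2^-),\qquad \Gamma_2(\lambda_2^+)=U_+ .
$$
The strengths $d_k=\lambda_k^+-\lambda_k^-\ge0$ are arbitrary. A single rarefaction wave is the case $d_1d_2=0$. The Riemann solution is
$$
U^r=\Gamma_1(w_1^r)+\Gamma_2(w_2^r)-\bar U,
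$$
where $w_k^r(x,t)$ is the point of $[\lambda_k^-,\lambda_k^+]$ nearest to $x/t$, and $w_k^r(x,0)=\lambda_k^\pm$ for $\pm x>0$.

We use the same smooth profile as Liu and Li [1]. Fix $\theta>3/2$, and let $\rho(s)$ be the probability density proportional to $(1+s^2)^{-\theta}$. For $0<\varepsilon\le1$, let $w_k$ solve
$$
w_{kt}+w_kw_{kx}=0,\qquad w_k(x,0)=\lambda_k^-+d_k\int_{-\infty}^{\varepsilon(x-x_k)}\rho(s)\,ds .
$$
For two waves the centres are $x_1=-\varepsilon^{-2}$ and $x_2=\varepsilon^{-2}$. For a single wave the centre is arbitrary; in [1] it is $0$. Set
$$
(N_k,Q_k)=\Gamma_k(w_k),\qquad U=(N,Q)=\Gamma_1(w_1)+\Gamma_2(w_2)-\bar U .
$$

**Theorem.** *For every $M>0$ there are $\varepsilon_0,\delta\in(0,1]$, depending only on $M$, $\theta$ and the states $U_\pm,\bar U$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and suppose that $V_0=(n_0,q_0)-U(\cdot,0)$ satisfies*
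$$
\|V_0\|\le\delta,\qquad \|V_0\|_{H^1}\le M .
$$
*Then (1) has a unique global solution with*
$$
(n,q)-U^r\in C([0,\infty);L^2),\quad (n,q)_x\in C([0,\infty);L^2),\quad n_{xx}\in L^2(0,\infty;L^2). \tag{3}
$$
*It satisfies $n\ge\bar n/2$ and*
$$
\lim_{t\to\infty}\ \sup_{x\in\mathbb R}|(n,q)(x,t)-U^r(x,t)|=0 .
$$

Taking $M=1$ gives Theorems 1.1 and 1.2 of [1], which assume that $\|V_0\|_{H^1}$ is small.

### Previous results

Xin [7] proved the stability of weak rarefaction waves for $2\times2$ systems with positive definite viscosity. Matsumura and Nishihara [2] treated strong waves for the barotropic Navier–Stokes equations, and the Burgers smoothing above is theirs. For system (1), entropy methods were applied to constant states by Li, Pan and Zhao [4], and to weak viscous shocks by Choi, Kang, Kwon and Vasseur [3].

To my knowledge, [1] contains the only previous proof for strong rarefaction waves of (1). With $(\phi,\psi)=(n-N,q-Q)$, it uses the quadratic energy $\frac12\int(\phi^2+N\psi^2)$. This leaves the cubic term $\frac12\int\phi^2\psi_x$, which the dissipation does not directly control. Liu and Li solve the first equation for $\psi_x$, substitute, integrate by parts in time, and use the equation again. The argument takes about twenty displayed estimates and is then repeated for two waves [1, Lemmas 3.2 and 4.1]. Their source terms also require $\theta$-dependent decay rates, pointwise tail bounds and a nonlinear Gronwall lemma.

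### What is new

1. **The cubic term cancels.** We use $N$ times the relative entropy as the energy. One exact identity (Lemma 2) replaces the analysis just described. Apart from the profile errors, its terms have a pointwise sign.
2. **One elementary rate bounds all profile errors.** They are $O\big((t+\varepsilon^{-1})^{-1}\big)$ in $L^1\cap L^\infty$. For the wave interaction this follows from Chebyshev's inequality. We need neither the refined decay and tail lemmas nor a Gronwall lemma.
3. **One argument covers both theorems**, and it does not require the derivative of the perturbation to be small.

Weighted relative entropy is an established method. It is used for shocks of (1) in [3] and for inviscid rarefactions in [5]. For a weight $a$, the computation in [3, §2.4] contains two indefinite terms with the factor $a_x-aN_x/N$. Our choice $a=N$ removes both.

From [1] we retain the monotonicity of the profile, the $L^1$ bound for $w_{kxx}$, the functional used to estimate $\psi_x$, and the standard final decay argument. All are proved below. Estimating a source term in $L^1$, with the resulting exponent $4/3$, is a standard device for rarefaction waves.

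Below, $C$ denotes constants depending only on $\theta$ and the three states.

## 2. The profile

Put
$$
\omega(t)=\frac1{t+\varepsilon^{-1}}\le1,\qquad \Lambda=\max_{k,\pm}|\lambda_k^\pm|,\qquad G=(NQ)_x-N_t .
$$

**Lemma 1.**

(a) *We have $\bar n\le N\le C$, $\ |Q|\le C$, $\ Q_t=N_x$, $\ N_t\le0$ and $|N_x|\le-\Lambda Q_x$.*

(b) *For $1\le p\le\infty$, we have $\|U_x\|_\infty+\|N_{xx}\|_p+\|G\|_p\le C\omega$.*

(c) *Both $U-U^r$ and $U_x$ belong to $C([0,\infty);L^2)$, and $\|U-U^r\|_\infty\to0$ as $t\to\infty$.*

*Proof.* We drop the index $k$ when discussing one wave. Let $W=w(\cdot,0)$ and $a=W'$. Then $0\le a\le C\varepsilon$ and $|a'|\le\theta a$. Along the characteristics $x=\xi+tW(\xi)$,
$$
w=W(\xi),\qquad w_x=\frac{a(\xi)}{1+ta(\xi)},\qquad w_{xx}=\frac{a'(\xi)}{(1+ta(\xi))^3}. \tag{4}
$$

(a) Let $m_k=b_k(w_k)w_{kx}\ge0$. By (2) and Burgers' equation,
$$
Q_x=-\sum_k m_k,\qquad N_x=Q_t=\sum_k w_km_k,\qquad N_t=-\sum_k w_k^2m_k .
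$$
Also by (2), the density decreases along $\Gamma_1$ and increases along $\Gamma_2$. Hence $N_1,N_2\ge\bar n$, and so $N\ge\bar n$. The upper bounds hold because the arcs are compact.

(b) It suffices to treat $p=1$ and $p=\infty$. By (4), $0\le w_x\le C\omega$ and $|w_{xx}|\le\theta w_x$. Since $w_{xx}$ changes sign at most once and $w_x$ vanishes at infinity, $\|w_{xx}\|_1=2\|w_x\|_\infty$. Also $\|w_x\|_1=d$. The bounds on $U_x$ and $N_{xx}$ now follow from
$$
|U_x|\le C\sum_k w_{kx},\qquad |N_{xx}|\le C\sum_k\big(|w_{kxx}|+w_{kx}^2\big).
$$

Each $(N_k,Q_k)$ solves the inviscid system, so $N_{kt}=(N_kQ_k)_x$ and
$$
G=\big[(N_1-\bar n)(Q_2-\bar q)+(N_2-\bar n)(Q_1-\bar q)\big]_x .
$$
This vanishes for a single wave. For two waves it gives
$$
|G|\le C\big[w_{1x}(w_2-\lambda_2^-)+w_{2x}(\lambda_1^+-w_1)\big]\le C\omega .
$$
Each of the two terms in the last bracket has integral
$$
I=\iint_{y<x}w_{1x}(x,t)\,w_{2x}(y,t)\,dx\,dy ,
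$$
an analogue of Glimm's interaction potential [6]. Label the characteristics through $x$ and $y$ by their initial points $x_1+s/\varepsilon$ and $x_2+r/\varepsilon$. The measure in $I$ becomes $d_1d_2\,\rho(s)\rho(r)\,ds\,dr$. The second characteristic is faster by at least $\gamma=\lambda_2^--\lambda_1^+>0$, so $y<x$ forces
$$
s-r>A:=2\varepsilon^{-1}+\gamma\varepsilon t .
$$
Since $\theta>3/2$, the density $\rho$ has a finite second moment. Moreover $A^2\ge4\varepsilon^{-2}+4\gamma t$. Chebyshev's inequality therefore gives
$$
I\le\frac{d_1d_2}{A^2}\iint(s-r)^2\rho(s)\rho(r)\,ds\,dr\le C\omega .
$$

(c) For $t>0$, the value $w^r(x,t)$ is the point of $[\lambda^-,\lambda^+]$ nearest to $x/t=W(\xi)+\xi/t$. Hence
$$
|w-w^r|(x,t)\le\min\big\{|\xi|/t,\ |W(\xi)-\lambda^\pm|\big\}\qquad\text{for }\pm\xi\ge0 .
$$
For a fixed profile, the second entry is $O((1+|\xi|)^{-2})$. Using the first entry for bounded $\xi$ and the second for large $|\xi|$ gives uniform convergence.

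We also have $w_x\le a(\xi)=O((1+|\xi|)^{-2})$ and $|x-\xi|\le\Lambda t$. Thus, on bounded time intervals, $U-U^r$ and $U_x$ are dominated by a multiple of $(1+|x|)^{-2}$. Both are continuous in $t\ge0$ for each $x\ne0$, so dominated convergence gives continuity in $L^2$. ∎

## 3. The entropy identity

Let $V=(\phi,\psi)=(n-N,q-Q)$ and $f=N_{xx}+G$. Then (1) is equivalent to
$$
\phi_t-\phi_{xx}=(\phi\psi+N\psi+Q\phi)_x+f,\qquad \psi_t=\phi_x,\qquad V(0)=V_0 . \tag{5}
$$

**Local existence.** Let $Y_T=C([0,T];H^1)\cap L^2(0,T;H^2)$. For $T\le1$, the solution of the heat equation $v_t-v_{xx}=S$ obeys the standard energy estimate
$$
\|v\|_{Y_T}\le C\big(\|v(0)\|_{H^1}+\|S\|_{L^2(0,T;L^2)}\big).
$$
The map $\phi\mapsto\psi=\psi_0+\int_0^t\phi_x\,d\tau$ is $1$-Lipschitz from $Y_T$ to $C([0,T];H^1)$. The space $H^1$ is an algebra, and $U$, $U_x$ and $\|f\|$ are bounded. Hence the right side of the first equation in (5) is a bounded Lipschitz map from each ball of $Y_T$ into $L^\infty(0,T;L^2)$, uniformly in $T\le1$ and in the initial time. Passing to $L^2(0,T;L^2)$ gains a factor $\sqrt T$.

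The contraction principle now gives a solution for a time depending only on a bound for $\|V_0\|_{H^1}$. The same estimate on short intervals gives uniqueness. Thus there is a unique maximal solution on an interval $[0,T_*)$, and $T_*=\infty$ if $\|V\|_{H^1}$ stays bounded. For $T<T_*$ it satisfies
$$
\phi\in Y_T\cap H^1(0,T;L^2),\qquad \psi\in H^1(0,T;H^1).
$$
This regularity makes the energies below absolutely continuous and justifies the integrations by parts for almost every $t$.

**The energy.** Define
$$
u=\frac nN,\qquad h=u\log u-u+1,\qquad E=\int\Big(N^2h+\frac12N\psi^2\Big)dx .
$$
The integrand is $N$ times the usual relative entropy $n\log(n/N)-\phi+\psi^2/2$.

**Lemma 2.** *On any time interval on which $\frac12\le u\le\frac32$,*
$$
E'+\int\frac{N^2u_x^2}{u}
=\int\Big[Nh\,(NQ_x-N_x\psi)+\frac12N_t\psi^2\Big]+\int\big(nf\log u-2NGh\big). \tag{6}
$$

*Proof.* Substitute $n=Nu$ and $q=Q+\psi$ in the first equation of (1), and multiply by $N$:
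$$
N^2u_t=(N^2u_x)_x+N^2Qu_x+N(n\psi)_x+nf .
$$
Multiply by $\log u=dh/du$ and integrate by parts:
$$
\frac d{dt}\int N^2h+\int\frac{N^2u_x^2}u
=\int\big[(N^2)_t-(N^2Q)_x\big]h-\int\psi\,n(N\log u)_x+\int nf\log u .
$$
The definition of $G$ and the relation $\phi_x=Nu_x+N_x(u-1)$ give, respectively,
$$
(N^2)_t-(N^2Q)_x=N^2Q_x-2NG,\qquad n(N\log u)_x=N\phi_x+NN_xh .
$$
Finally, add
$$
\frac d{dt}\int\frac12N\psi^2=\int N\psi\phi_x+\int\frac12N_t\psi^2 .
$$
The two terms $\mp\int N\psi\phi_x$ cancel, and (6) remains. ∎

## 4. The a priori estimates

Let $\sigma=\min\{1,\ \bar n/2,\ \bar n/\Lambda\}$.

**Lemma 3.** *There is $K\ge1$, depending only on $\theta$ and the three states, with the following property. If $T<T_*$ and*
$$
\|V(t)\|\,\|V(t)\|_{H^1}\le\sigma^2\qquad\text{for }0\le t\le T, \tag{7}
$$
*then, for $0\le t\le T$,*
$$
\|V(t)\|^2+\int_0^t\|\phi_x\|^2\,d\tau\le K\big(\|V_0\|^2+\varepsilon^{1/3}\big), \tag{8}
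$$
$$
\|V(t)\|_{H^1}^2+\int_0^t\big(\|V_x\|^2+\|\phi_{xx}\|^2+\|\phi_t\|^2\big)d\tau\le K\big(\|V_0\|_{H^1}^2+\varepsilon^{1/3}\big). \tag{9}
$$

*Proof.* By (7), $\|V\|\le1$ and $\|V\|_\infty\le\sigma$. Hence $\frac12\le u\le\frac32$, $\ \bar n/2\le n\le C$ and $|q|\le C$. Taylor's formula gives $\phi^2/3\le N^2h\le\phi^2$, so $E$ is comparable to $\|V\|^2$. We also note that
$$
\int_0^\infty\omega^2\,dt\le\int_0^\infty\omega^{4/3}\,dt=3\varepsilon^{1/3}.
$$

*Step 1: the $L^2$ estimate.* By Lemma 1(a), $N_t\le0$ and
$$
|N_x\psi|\le-\sigma\Lambda Q_x\le-NQ_x .
$$
The first integrand on the right of (6) is therefore nonpositive. By Lemma 1(b), the second integral is at most
$$
C(\|f\|_1+\|G\|_1)\|\phi\|_\infty\le C\omega\|\phi_x\|^{1/2}\le\tfrac1{12}\|\phi_x\|^2+C\omega^{4/3}.
$$
Since $Nu_x=\phi_x-N_x\phi/N$ and $u\le\frac32$, the dissipation satisfies
$$
\int\frac{N^2u_x^2}u\ge\tfrac13\|\phi_x\|^2-C\omega^2 .
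$$
Thus $E'+\frac14\|\phi_x\|^2\le C\omega^{4/3}$, and integration gives (8).

*Step 2: the estimate of $\psi_x$.* Write the first equation of (5) as
$$
\phi_t-\phi_{xx}=n\psi_x+R,\qquad R=q\phi_x+N_x\psi+Q_x\phi+f . \tag{10}
$$
Lemma 1(b) gives $\|R\|\le C(\|\phi_x\|+\omega)$. Since $\psi_{xt}=\phi_{xx}$,
$$
\begin{aligned}
\frac d{dt}\int\Big(\frac12\psi_x^2-\phi\psi_x\Big)
&=\|\phi_x\|^2-\int\psi_x(n\psi_x+R)\\
&\le-\frac{\bar n}4\|\psi_x\|^2+C\big(\|\phi_x\|^2+\omega^2\big).
\end{aligned}
$$
Integrate, and use (8) together with $\frac12\psi_x^2-\phi\psi_x\ge\frac14\psi_x^2-\phi^2$. This yields
$$
\|\psi_x(t)\|^2+\int_0^t\|\psi_x\|^2\,d\tau\le C\big(\|V_0\|_{H^1}^2+\varepsilon^{1/3}\big). \tag{11}
$$

*Step 3: the estimate of $\phi_x$.* Take the squared $L^2$ norm of both sides of (10):
$$
\frac d{dt}\|\phi_x\|^2+\|\phi_t\|^2+\|\phi_{xx}\|^2=\|n\psi_x+R\|^2\le C\big(\|V_x\|^2+\omega^2\big).
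$$
Integrating and using (8) and (11) gives (9). ∎

## 5. Proof of the Theorem

Choose $\delta,\varepsilon_0\in(0,1]$ so small that
$$
K^2\big(\delta^2+\varepsilon_0^{1/3}\big)(M^2+1)<\sigma^4 .
$$

**Global existence.** The inequality in (7) is strict at $t=0$. If (7) holds on $[0,T]$, then multiplying (8) and (9) shows that it is strict on $[0,T]$. By continuity it holds on all of $[0,T_*)$. Then (9) bounds $\|V\|_{H^1}$, so $T_*=\infty$. Consequently (8), (9) and $n\ge\bar n/2$ hold for all time.

**Regularity and uniqueness.** We have $V\in C([0,\infty);H^1)$ and $\phi_{xx}\in L^2(0,\infty;L^2)$. By Lemma 1(b) and (c), these two properties are equivalent to (3). Thus our solution satisfies (3), and every solution satisfying (3) lies in the uniqueness class of Section 3.

**Convergence.** Let $y(t)=\|V_x(t)\|^2$. By (9), both $y$ and
$$
y'=2\int\phi_{xx}(\psi_x-\phi_t)\,dx
$$
are integrable on $(0,\infty)$. Hence $y(t)\to0$. By (8) and Lemma 1(c),
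$$
\|(n,q)-U^r\|_\infty\le\|V\|^{1/2}\|V_x\|^{1/2}+\|U-U^r\|_\infty\longrightarrow0\qquad\text{as }t\to\infty .
$$
This completes the proof. ∎
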